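\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{A product theorem for big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bM$ be an $\omega$-categorical homogeneous structure with finite big Ramsey degrees. We colour finite substructures of $\bM$ together with $j$ natural numbers, and show that the resulting degrees either are all polynomial in $j$ or are at least $2^j$ for some substructure. For structures of the first kind, we prove that products and free superpositions have finite big Ramsey degrees, and we give an exact formula for the degrees of a product. No representation of the factors by trees is assumed: the interesting levels of a tuple are recovered from the finiteness of the degrees by an oscillation argument. For arbitrary countable structures the product theorem fails.
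\end{abstract}
\maketitle

\section{Introduction}

We study big Ramsey degrees of products of structures. Given a structure $\bM$, a \emph{copy} of $\bM$ is a substructure isomorphic to $\bM$. Let $\bA_i$ be a finite substructure of a countable structure $\bM_i$, for $1\leq i\leq r$. We denote by
\[D(\bA_1,\bM_1;\ldots;\bA_r,\bM_r)\]
the least $d\in\mathbb N\cup\{\infty\}$ with the following property:
\begin{quote}
For every finite colouring $\chi$ of $\prod_i\emb(\bA_i,\bM_i)$ there are copies $\bM_i'$ of $\bM_i$ such that $\chi$ has at most $d$ values on $\prod_i\emb(\bA_i,\bM_i')$.
\end{quote}
For $r=1$ this is the \emph{big Ramsey degree} of $\bA_1$ in $\bM_1$~\cite{KPT}.

Small Ramsey degrees are multiplicative~\cite{Mas}. Ma\v sulovi\'c asked whether big Ramsey degrees are productive in some reasonable sense (see~\cite{DB}). The closest earlier results are the following.
\begin{enumerate}
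\item Points in a product of $r$ rational orders have degree $r!$, by a theorem of Laver (see~\cite{Tod}). Already this case rests on the Halpern--L\"auchli theorem.
\item Dasilva Barbosa~\cite{DB} computed box Ramsey degrees, where several finite substructures of one structure are coloured together.
\item Ma\v sulovi\'c and Tolji\'c~\cite{MT} proved a product theorem for countable chains.
\item Hubi\v cka~\cite{Hub} bounded the degrees of free superpositions of structures represented by parameter words. More generally, upper bounds obtained from the Ramsey theorem for trees with a successor operation~\cite{Succ} can be combined. Hubi\v cka and Zucker~\cite{HZ} point this out, and note that exact degrees do not transfer so directly.
\end{enumerate}

In this paper the factors are subject only to assumptions on their symmetry and on their degrees. Let $d_j(\bA,\bM)$ be the least $d$ such that every finite colouring of $\emb(\bA,\bM)\times[\omega]^j$ has at most $d$ values on $\emb(\bA,\bM')\times[T]^j$, for some copy $\bM'$ and some infinite $T\subseteq\omega$. Our first result is a dichotomy.

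\begin{theorem}\label{thm:dich}
Let $\bM$ be an $\omega$-categorical homogeneous structure with finite big Ramsey degrees. Exactly one of the following holds.
\begin{enumerate}
\item There is a finite $\bA\subseteq\bM$ such that $d_j(\bA,\bM)\geq 2^j$ for every $j$.
\item For every finite $\bA\subseteq\bM$ there are unique integers $a_h(\bA,\bM)\geq0$, almost all zero, such that for every $j$,
\[d_j(\bA,\bM)=\sum_{h\geq0}a_h(\bA,\bM)\binom{h+j}{h}.\]
\end{enumerate}
\end{theorem}

We call $\bM$ \emph{polynomial} if it satisfies the assumptions of Theorem~\ref{thm:dich} and the second alternative. The rational order, the Rado graph, the generic triangle-free graph and the generic partial order are polynomial (Section~\ref{sec:words}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\bM_1,\ldots,\bM_r$ be polynomial and let $\bA_i\subseteq\bM_i$ be finite. Then
\[D(\bA_1,\bM_1;\ldots;\bA_r,\bM_r)=\sum_{h_1,\ldots,h_r}\frac{(h_1+\cdots+h_r)!}{h_1!\cdots h_r!}\prod_{i=1}^r a_{h_i}(\bA_i,\bM_i).\]
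In particular, this degree is finite.
\end{theorem}

Equivalently, put $P_{\bA,\bM}(z)=\sum_h a_h(\bA,\bM)z^h/h!$. Then the degree of the product is $\int_0^\infty e^{-z}\prod_iP_{\bA_i,\bM_i}(z)\,dz$, so it is these polynomials, rather than the degrees, which multiply. For a point of $\mathbb Q$ we have $P(z)=z$, which gives Laver's value $r!$.

\begin{corollary}\label{cor:sup}
The free superposition of two polynomial structures whose ages have strong amalgamation is polynomial. In particular, it has finite big Ramsey degrees.
\end{corollary}

Some assumption on the factors is necessary. In Section~\ref{sec:counter} we give a countable structure with all big Ramsey degrees equal to one whose square has an infinite degree. That structure is not $\omega$-categorical. We do not settle the product problem for structures in the first alternative of Theorem~\ref{thm:dich}, and we know of no such structure.

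The proof adapts two ideas which Balko et al.~\cite{Poset} use for the generic partial order: separating interesting levels from boring ones, and extracting structure by repeated applications of an upper bound. We bound the number of interesting levels by Todorcevic's method of oscillation, which was used in~\cite{CEW} to prove that certain degrees are infinite. The boring levels are absorbed by an idempotent, in the manner of Galvin and Glazer (see~\cite{BBH,Tod}).

\section{Preliminaries}

\subsection{Marked copies}
All structures are relational. Until Section~\ref{sec:upper}, we fix an $\omega$-categorical homogeneous structure $\bM$ with vertex set $\omega$ and with finite big Ramsey degrees. We identify copies with their vertex sets. By homogeneity, if a copy $M'$ contains a finite set $C$, then some isomorphism $\bM\to M'$ fixes $C$ pointwise. All colourings have finitely many colours.

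A \emph{marked copy} is a pair $(M',T)$, where $M'$ is a copy and $T\subseteq\omega$ is infinite. Marked copies are ordered by inclusion in both coordinates. The members of $T$ are \emph{markers}. We write $t^-$ and $t^+$ for the neighbours of $t$ in $T$, and call the intervals $[t,t^+)$ the \emph{gaps} of $T$.

\begin{lemma}\label{lem:markers}
For all $k,j$ and every finite $C\subseteq M$ there is $d$ such that every colouring $\psi$ of $M^k\times[\omega]^j$ has at most $d$ values on some marked copy containing $C$.
\end{lemma}
\begin{proof}
There are finitely many types of $n$-tuples, so colourings of $M^n$ can be reduced to a bounded number of values. If $C=\emptyset$, regard the markers as vertices, take $n=k+j$ and put $T=M'$.

In general, enumerate $C$ as $c$. For each tuple $c'$ of the same type choose an automorphism $g_{c'}$ sending $c'$ to $c$. Apply the first case to the colouring
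\begin{equation}\label{eq:transport}
(c',x,\bar t)\mapsto\psi(g_{c'}(x),\bar t)
\end{equation}
to obtain $(M',T)$. For any such $c'$ in $M'$, the marked copy $(g_{c'}[M'],T)$ is as required.
\end{proof}

Fix a finite $\bA\subseteq\bM$. We view $X=\emb(\bA,\bM)$ as a set of tuples and write $X(M')$ for those lying in $M'$. A colouring $\psi$ of $X\times\omega$ has \emph{bounded alternation} on $(M',T)$ if the number of $t\in T$ with $\psi(x,t)\neq\psi(x,t^+)$ is bounded independently of $x\in X(M')$. We say that $\bM$ has \emph{bounded alternation} if, for every $\bA$, every such colouring has bounded alternation on some marked copy.

\begin{lemma}\label{lem:alt}
If for every finite $\bA\subseteq\bM$ there is $j$ with $d_j(\bA,\bM)<2^j$, then $\bM$ has bounded alternation.
\end{lemma}
\begin{proof}
Fix $\bA$, $j$, $\psi$ and distinct colours $\alpha,\beta$. Suppose that every marked copy contains a tuple $x$ and $2j$ markers along which $\psi(x,\cdot)$ reads $\alpha\beta\cdots\alpha\beta$. Then $(\psi(x,t_1),\ldots,\psi(x,t_j))$ takes every value in $\{\alpha,\beta\}^j$ on every marked copy, a contradiction. Passing to a marked subcopy for each pair $(\alpha,\beta)$ in turn, we arrange that each change from $\alpha$ to $\beta$ occurs fewer than $j$ times for each $x$.
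\end{proof}

\subsection{Canonical colourings}
From now on we assume that $\bM$ has bounded alternation. Let $C\subseteq M$ be finite. A colouring $\gamma$ of $X$ is \emph{canonical over $C$} if, for every colouring $\chi$ of $X$, every copy containing $C$ has a subcopy containing $C$ on which $\chi$ is a function of $\gamma$. Canonical colourings of $X\times\omega$ are defined in the same way using marked copies. These are relative versions of the canonical partitions of~\cite{LSV}.

\begin{lemma}\label{lem:can}
For every finite $C$ there are colourings $\gamma_C$ of $X$ and $\delta_C$ of $X\times\omega$ which are canonical over $C$. Moreover, $\gamma_C$ takes all of its values on every copy containing $C$, and $\delta_C$ has bounded alternation on $(M,\omega)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:markers} there is a least $d$ such that every colouring of $X\times\omega$ has at most $d$ values on a marked copy containing $C$. Some colouring $\psi$ has at least $d$ values on all of these. Pass to one on which $\psi$ has exactly $d$ values and bounded alternation. The latter is possible by applying bounded alternation to the colouring~\eqref{eq:transport}, one type of tuples $(c',x)$ at a time. Pull $\psi$ back to $(M,\omega)$, fixing $C$, to obtain $\delta_C$.

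Given a colouring $\chi$, every marked copy containing $C$ has a marked subcopy containing $C$ on which $(\chi,\delta_C)$ has at most $d$ values. Since $\delta_C$ has $d$ values there, it determines $\chi$. The colouring $\gamma_C$ is obtained in the same way, without markers.
\end{proof}

We fix these colourings and call $\gamma_\emptyset(x)$ the \emph{class} of $x$.

\section{Interesting levels}

The aim of this section is to show that all the colourings $\delta_C(x,\cdot)$ change only at a bounded number of common places. The main step is the following proposition, which uses only the finiteness of the degrees.

\begin{proposition}\label{prop:osc}
For each $x\in X$ let $E_0(x)\subseteq E_1(x)\subseteq\cdots$ be subsets of $\omega$ with $|E_s(x)|\leq B(s)<\infty$, where $B$ is increasing and does not depend on $x$. Then there are a marked copy $(M',T)$ and $b$ such that, for each $x\in X(M')$, at most $b$ gaps $[t,t^+)$ meet $E_{t^-}(x)$.
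\end{proposition}
\begin{proof}
A \emph{pattern} is a property of a tuple $x$ and a fixed number of increasing markers. Suppose that a pattern occurs in all marked subcopies of $(M',T)$. By Ramsey's theorem, we can then thin out $T$ so that \emph{every} choice of markers has a witness $x\in X(M')$. We use this twice.

\emph{Step 1.} Consider the following pattern on markers $s<t_1<\cdots<t_{2L+1}$: the set $E_s(x)$ meets $[t_i,t_{i+1})$ if and only if $i$ is odd. We claim that, for some $L$, some marked copy omits it.

Suppose not. Colour $(x,y,s,t,t')$ by the greatest length, capped at $2L$, of an increasing sequence in $[t,t')$ whose terms lie alternately in $E_s(x)$ and $E_s(y)$, starting with $E_s(x)$. In any marked copy we find markers $s<t_0<\cdots<t_{2L+1}$, a witness $x$ for $(s,t_1,\ldots,t_{2L+1})$ and a witness $y$ for $(s,t_0,\ldots,t_{2L})$. Then $(x,y,s,t_1,t_{i+1})$ has colour $i$ for $1\leq i<2L$. For large $L$ this contradicts Lemma~\ref{lem:markers}.

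Let $(M_1,T_1)$ omit the pattern. For $x\in X(M_1)$ and $s\in T_1$, the gaps which start above $s$ and meet $E_s(x)$ form fewer than $L$ runs of consecutive gaps. Each run has at most $B(s)$ gaps. Thin out $T_1$ so that the new gap starting at $t$ contains more than $B(t)$ old gaps. Then each run meets at most two new gaps. With $q=2L$ we obtain:
\begin{enumerate}[label=($*$)]
\item For all $x$ and all markers $s$, fewer than $q$ gaps starting above $s$ meet $E_s(x)$.
\end{enumerate}
This property passes to marked subcopies.

\emph{Step 2.} A \emph{delay} of $x$ consists of markers $s<s'<v<w<w'$ such that $E_{s'}(x)$ misses $[v,w)$ and $E_s(x)$ meets $[w,w')$. Delays are \emph{successive} if each ends strictly before the next begins. We claim that, for some $K$, there is a marked subcopy $(M_2,T_2)$ of $(M_1,T_1)$ in which no tuple has $K$ successive delays.

Suppose not. Given $x_0,x_1,x_2\in X$ and $u_0<u_1<t$, put
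\[u_{i+2}=\min\bigl(E_{u_i}(x_{i\bmod3})\cap[u_{i+1},\infty)\bigr)\]
for as long as this is defined. Colour $(x_0,x_1,x_2,u_0,u_1,t)$ by the number of $i\leq K$ for which $u_i$ is defined and less than $t$.

In any marked subcopy we find markers $\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots$ and tuples $x_0,x_1,x_2$ such that
\[(\alpha_i,\beta_i,\alpha_{i+1},\alpha_{i+2},\beta_{i+2})\]
is a delay of $x_{i\bmod3}$ for every $i<3K$. Indeed, the $K$ delays required of each tuple are successive. Start with $u_0=\alpha_0$ and $u_1=\alpha_1$. We check by induction that $u_i\in[\alpha_i,\beta_i)$ for $i\leq K$. If this holds for $i$ and $i+1$, then $E_{u_i}(x_{i\bmod3})$ lies between the sets with indices $\alpha_i$ and $\beta_i$. It therefore misses $[\alpha_{i+1},\alpha_{i+2})$ and meets $[\alpha_{i+2},\beta_{i+2})$, as required. Thus $t=\alpha_m$ gives colour $m$ for $2\leq m\leq K$. For large $K$ this again contradicts Lemma~\ref{lem:markers}.

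\emph{Step 3.} Let $M'=M_2$ and let $T$ consist of every $(2q+1)$-st member of $T_2$. Suppose that a gap $[t,t^+)$ of $T$ meets $E_{t^-}(x)$. Let $t^-=s_0<\cdots<s_{2q+1}=t$ be consecutive in $T_2$. For $i\leq q$, let $G_i$ be the set of gaps of $T_2$ which start at or above $s_{q+1}$ and meet $E_{s_i}(x)$.

The sets $G_i$ increase and, by ($*$), have fewer than $q$ members. Hence $G_i=G_{i+1}$ for some $i<q$, and for some $v\in\{s_{q+1},\ldots,s_{2q}\}$ the gap starting at $v$ is not in $G_i$. Since $G_i$ contains a gap inside $[t,t^+)$, it has a first gap $[w,w')$ after $v$, and $w'\leq t^+$. Then $(s_i,s_{i+1},v,w,w')$ is a delay of $x$ contained in $[t^-,t^+]$. If $x$ had $3K$ such gaps $[t,t^+)$, taking every third one would give $K$ successive delays. So $b=3K$ suffices.
\end{proof}

\begin{definition}[Interesting levels]\label{def:levels}
A \emph{system of interesting levels} on a marked copy $(M_0,T_0)$ assigns to each $x\in X(M_0)$ a finite set $e(x)=\{e_1<\cdots<e_h\}\subseteq\omega$ so that the following hold.
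\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The number $h$ depends only on the class of $x$. We call it the \emph{height} of the class.
\item\label{E2} If $s<t<t'$ are in $T_0$, $C\subseteq[0,s)$, and $e(x)$ misses $[t,t')$, then $\delta_C(x,t)=\delta_C(x,t')$.
\item\label{E3} If $t\in T_0$ and $e(x)\subseteq[0,t)$, then all entries of $x$ are less than $t$.
\item\label{E4} For every marked subcopy $(M',T')$ there is a copy $M''\subseteq M'$ such that every $x\in X(M'')$ is \emph{separated by $T'$}. This means that $T'$ meets $(e_{i-1},e_i]$ for $1\leq i\leq h$, where $e_0=-1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:levels}
Some marked copy carries a system of interesting levels.
\end{proposition}
\begin{proof}
Let $E_s(x)$ be the set of all $t$ such that $\delta_C(x,t)\neq\delta_C(x,t+1)$ for some $C\subseteq[0,s)$. By Lemma~\ref{lem:can}, we can apply Proposition~\ref{prop:osc}. Let $e(x)$ consist of the largest entry of $x$ and of all markers $t$ such that $[t,t^+)$ meets $E_{t^-}(x)$. Then \ref{E2} and \ref{E3} hold. Since $|e(x)|$ is bounded, \ref{E1} holds on a subcopy.

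Among all marked copies and assignments satisfying \ref{E1}--\ref{E3}, choose one which minimises the sum of the heights. Given $(M',T')$, find $M''\subseteq M'$ on which the set of $i$ with $T'\cap(e_{i-1},e_i]=\emptyset$ depends only on the class. If this set contained some $i$ for some class, we could delete $e_i$ for all tuples of that class and keep \ref{E1}--\ref{E3} on $(M'',T')$. This contradicts minimality, so \ref{E4} holds.
\end{proof}

\section{Cells and boring steps}\label{sec:cells}

Fix a system of interesting levels on $(M_0,T_0)$. We now build a substitute for the tree of types. Put $\rk_t(x)=|e(x)\setminus[0,t)|$. For $t\in T_0$, choose a finite partition $\mathcal P_t$ of $X(M_0)$ which refines the earlier ones and has the following properties. Tuples with all entries below $t$ form singletons, and for every $C\subseteq[0,t)$ the values
\begin{equation}\label{eq:cell}
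\rk_t(x),\qquad\gamma_C(x),\qquad\{(\rk_{t'}(x),\delta_C(x,t')):t\leq t'\in T_0\}
\end{equation}
are constant on each part.

A \emph{state} for $(C,t)$ is a pair $(a,R)$, where $a$ embeds an initial segment of $\bM$ into $C$ and $R$ is a union of parts of $\mathcal P_t$. It is \emph{realised} in a copy $M'$ if $a$ extends to an embedding $g\colon\bM\to M'$ with $X(g[M])\subseteq R$. There are finitely many states for each $(C,t)$.

\begin{lemma}\label{lem:frame}
There are finite sets $\emptyset=C_0\subseteq C_1\subseteq\cdots$ whose union is a copy $M^*\subseteq M_0$, and markers $t_0<t_1<\cdots$ in $T_0$, such that the following hold for every $n$ and every copy $M'$ with $C_n\subseteq M'\subseteq M^*$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $C_n\subseteq[0,s)$ for some $s\in T_0$ with $s<t_n$.
\item\label{F2} For every $t$, some subcopy of $M'$ containing $C_n$ has no tuple with an interesting level in $[t_n,t)$.
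\item\label{F3} Every state for $(C_n,t_n)$ which is realised in $M^*$ is realised in $M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build an embedding $f$ of $\bM$ one vertex at a time, with $C_n=f[\{0,\ldots,n-1\}]$, along with a decreasing sequence of copies. Let $N\supseteq C_n$ be the current copy. In this proof all subcopies contain $C_n$.

For a value $\tau$ of $\gamma_{C_n}$ and an index $i$, call $(\tau,i)$ \emph{bounded} in a copy if the $i$-th interesting levels of its tuples of colour $\tau$ form a bounded set. Shrink $N$ so that the set of bounded pairs is maximal. Choose $t_n$ above these finitely many bounds and above the earlier markers, so that \ref{F1} holds.

Given $M'\subseteq N$ and $t$, pass to a subcopy on which $|e(x)\cap[0,t)|$ is a function of $\gamma_{C_n}(x)$. If a tuple of colour $\tau$ there has $e_i<t$, then $(\tau,i)$ is bounded in this subcopy. By maximality it is bounded in $N$, so $e_i<t_n$. This gives \ref{F2}.

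Now shrink $N$ so that it realises as few states for $(C_n,t_n)$ as possible. Then all its subcopies realise the same states, which gives \ref{F3}. Finally, extend $f$ to the vertex $n$ inside $N$.
\end{proof}

The parts of $\mathcal P_{t_n}$ are the \emph{cells of stage $n$}. A cell remembers its stage, and its \emph{rank} is the value of $\rk_{t_n}$ on it. A \emph{live state of stage $n$} is a state for $(C_n,t_n)$ realised in $M^*$.

\begin{definition}[Steps]
A \emph{step} from stage $\ell$ to stage $n>\ell$ is a union $\sigma$ of cells of stage $n$ such that $(a,R\cap\sigma)$ is live for every live state $(a,R)$ of stage $\ell$. The step is \emph{proper} if $a$ can always be extended by one vertex to some $a'$ such that $(a',R\cap\sigma)$ is a live state of stage $n$. It is \emph{boring} if no $x\in\sigma$ has an interesting level in $[t_\ell,t_n)$.
\end{definition}

The intersection of a step from $\ell$ to $n$ with a step from $n$ to $n'$ is a step from $\ell$ to $n'$. It is proper if one of the two is proper, and boring if both are boring. For a copy $M'$, write $\sigma_n(M')$ for the union of the cells of stage $n$ which meet $X(M')$. If $C_\ell\subseteq M'\subseteq M^*$, then $\sigma_n(M')$ is a step from $\ell$ to $n$ by \ref{F3}.

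\begin{lemma}\label{lem:wait}
For all $n<n'$ there is a boring step $w_{n,n'}$ from $n$ to $n'$ which has at most one cell inside each cell of stage $n$.
\end{lemma}
\begin{proof}
Apply \ref{F2} with $t=t_{n'}$. Then pass to a subcopy $M'\supseteq C_n$ on which the cell of stage $n'$ is a function of $\gamma_{C_n}$. By~\eqref{eq:cell}, the step $\sigma_{n'}(M')$ is as required.
\end{proof}

\begin{lemma}\label{lem:one}
Let $c$ be a colouring of all cells and let $\ell\in\omega$. There are a proper step $\sigma$ and a boring step $\sigma^0\subseteq\sigma$ from $\ell$ to some $n$, such that the colour of a cell of $\sigma$ depends only on its rank and on the cell of stage $\ell$ containing it.
\end{lemma}
\begin{proof}
Colour $(x,t_n)$ by the colour of the cell of stage $n$ containing $x$. Find a marked subcopy $(M',T')$ of $(M^*,\{t_n:n>\ell\})$ containing $C_\ell$ on which this is a function of $\delta_{C_\ell}(x,t_n)$. By \ref{E2}, \ref{F1} and~\eqref{eq:cell}, the latter value is determined by $\rk_{t_n}(x)$ and the cell of $x$ of stage $\ell$.

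By \ref{F3}, each live state $(a,R)$ of stage $\ell$ is realised in $M'$ by some embedding. Choose $t_n\in T'$ so large that $C_n$ contains the first new value of each of these finitely many embeddings. Then $\sigma=\sigma_n(M')$ is proper. Put $\sigma^0=\sigma_n(M'')$, where $M''\subseteq M'$ is given by \ref{F2} at stage $\ell$ for $t=t_n$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $\bM_1,\ldots,\bM_r$ be structures as above. For each pair $(\bA_i,\bM_i)$, fix a system of interesting levels and the objects of Section~\ref{sec:cells}. Put
\[\Delta=\sum_{\tau_1,\ldots,\tau_r}\frac{(h(\tau_1)+\cdots+h(\tau_r))!}{h(\tau_1)!\cdots h(\tau_r)!},\]
where $\tau_i$ ranges over the classes of the $i$-th factor and $h$ denotes height. We will show that the degree of the product is $\Delta$.

A \emph{box} of stage $n$ is a product of cells of stage $n$, one from each factor. Its \emph{rank} $\rk(\varphi)$ is the vector of their ranks. Only finitely many ranks occur, and by \ref{E3} a box of rank zero is a singleton. Let $\Phi$ be the set of all boxes.

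A \emph{move} from $\ell$ to $n$ consists of a proper step $\sigma_i$ and a boring step $\sigma_i^0\subseteq\sigma_i$ from $\ell$ to $n$ in each factor. Its boxes are the boxes of stage $n$ contained in $\prod_i\sigma_i$. A \emph{boring move} consists of just one boring step in each factor, and its boxes are defined in the same way.

\begin{lemma}\label{lem:move}
For every colouring $c$ of $\Phi$ and every $\ell$, there is a move from $\ell$ in which the colour of a box depends only on its rank and on the box of stage $\ell$ containing it.
\end{lemma}
\begin{proof}
First consider colourings of $r$-tuples of cells of arbitrary stages, and allow the $r$ steps to end at different stages $n_1,\ldots,n_r$. We prove this version by induction on $r$; the case $r=1$ is Lemma~\ref{lem:one}.

For each value of $n_1$, colour $(p_2,\ldots,p_r)$ by the list of the colours of $(p_1,\ldots,p_r)$, where $p_1$ ranges over the cells of stage $n_1$. Apply the induction hypothesis to this colouring. Each $p_1$ now determines a table which gives the colour in terms of the ranks of $p_2,\ldots,p_r$ and the cells of stage $\ell$ containing them. The tables come from a finite set which does not depend on $n_1$. Apply Lemma~\ref{lem:one} to the colouring of cells $p_1$ by their tables. This selects $n_1$, and with it the steps in the other factors.

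Now let $c$ be given. For cells $p_i$ of stages $n_i$, put $n=1+\max_in_i$. Colour $(p_1,\ldots,p_r)$ by the colour of the box $\prod_i(p_i\cap w_{n_i,n})$ of stage $n$, or arbitrarily if this product is empty. Apply the first part, and intersect both resulting steps in the $i$-th factor with $w_{n_i,n}$.
\end{proof}

A tuple passes through unboundedly many moves, so we need the moves which preserve its rank to have no cumulative effect. Let $\beta\Phi$ be the space of ultrafilters on $\Phi$. A \emph{kernel} $\lambda$ assigns an ultrafilter $\lambda(\varphi,\rho)\in\beta\Phi$ to each box $\varphi$ and each rank $\rho$, subject to the following condition:
\begin{quote}
Given $\ell$ and sets $U_{\varphi,\rho}\in\lambda(\varphi,\rho)$ for the boxes $\varphi$ of stage $\ell$, there is a move from $\ell$ such that each of its boxes $\varphi'\subseteq\varphi$ belongs to $U_{\varphi,\rk(\varphi')}$.
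\end{quote}
The \emph{boring part} of $\lambda$ is the map $\varphi\mapsto\lambda(\varphi,\rk(\varphi))$. For $v,v'\colon\Phi\to\beta\Phi$ we put
\[(vv')(\varphi)=\lim_{\varphi'\to v(\varphi)}v'(\varphi'),\qquad(v\lambda)(\varphi,\rho)=\lim_{\varphi'\to v(\varphi)}\lambda(\varphi',\rho).\]
These operations are associative, and $v\mapsto vv'$ is continuous on the compact space $(\beta\Phi)^\Phi$.

\begin{lemma}\label{lem:kernel}
There is a kernel $\lambda$ whose boring part $u$ satisfies $u\lambda=\lambda$.
\end{lemma}
\begin{proof}
For each finite partition $c$ of $\Phi$ and each $\ell$, choose a move by Lemma~\ref{lem:move}. For $\varphi$ of stage $\ell$, let $b_c(\varphi,\rho)$ be a box of this move which has rank $\rho$ and lies in $\varphi$. If there is none, put $b_c(\varphi,\rho)=\varphi$. Take an ultrafilter on the set of finite partitions which contains, for each partition, the set of its refinements. Let $\lambda_0(\varphi,\rho)$ be the limit of $b_c(\varphi,\rho)$ along it.

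Given finitely many sets $U_{\varphi,\rho}\in\lambda_0(\varphi,\rho)$, there is $c$ such that each of them is a union of parts of $c$ and contains the corresponding $b_c(\varphi,\rho)$. The move chosen for $c$ shows that $\lambda_0$ is a kernel.

Let $\mathcal S$ consist of all $v\colon\Phi\to\beta\Phi$ with the following two properties.
\begin{enumerate}
\item Each $v(\varphi)$ contains the set of boxes of rank $\rk(\varphi)$.
\item Given $\ell$ and $U_\varphi\in v(\varphi)$ for the boxes $\varphi$ of stage $\ell$, there is a boring move from $\ell$ whose boxes inside $\varphi$ belong to $U_\varphi$.
\end{enumerate}
Each instance of these conditions involves finitely many sets, so $\mathcal S$ is closed. It contains the boring part $u_0$ of $\lambda_0$.

If $v\in\mathcal S$ and $\lambda$ is a kernel, then $v\lambda$ is a kernel. Indeed, let $U_{\varphi,\rho}\in(v\lambda)(\varphi,\rho)$. First make a boring move all of whose boxes $\varphi'\subseteq\varphi$ satisfy $U_{\varphi,\rho}\in\lambda(\varphi',\rho)$ for every $\rho$. Then make a move for $\lambda$ with $U_{\varphi',\rho}=U_{\varphi,\rho}$ for these boxes, and intersect the steps. The same argument shows that $\mathcal S$ is closed under multiplication.

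Hence $\mathcal Su_0$ is a compact right-topological semigroup. By the Ellis--Numakura lemma (see~\cite{Tod}) it contains an idempotent $u=vu_0$. The kernel $\lambda=uv\lambda_0$ has boring part $uvu_0=u$, and $u\lambda=\lambda$.
\end{proof}

\begin{proposition}\label{prop:upper}
$D(\bA_1,\bM_1;\ldots;\bA_r,\bM_r)\leq\Delta$.
\end{proposition}
\begin{proof}
Let $\chi$ be a colouring of the product, and let $\lambda$ and $u$ be given by Lemma~\ref{lem:kernel}. For each box $\varphi$ and each strictly decreasing sequence $\bar\rho$ of ranks, define a colour $S(\varphi;\bar\rho)$ as follows. Let $S(\varphi;\emptyset)$ be the colour of any fixed member of $\varphi$, and put
\[S(\varphi;\rho_1,\ldots,\rho_m)=\lim_{\varphi'\to\lambda(\varphi,\rho_1)}S(\varphi';\rho_2,\ldots,\rho_m).\]
Since $u\lambda=\lambda$, we have $S(\varphi;\bar\rho)=\lim_{\varphi'\to u(\varphi)}S(\varphi';\bar\rho)$ for non-empty $\bar\rho$. There are finitely many sequences $\bar\rho$. Thus from every stage there is a move such that each of its boxes $\varphi'$, and the box $\varphi\supseteq\varphi'$ of the initial stage, satisfy:
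\begin{enumerate}
\item if $\rk(\varphi')=\rk(\varphi)$, then $S(\varphi';\bar\rho)=S(\varphi;\bar\rho)$ for all non-empty $\bar\rho$;
\item otherwise $S(\varphi';\bar\rho)=S(\varphi;\rk(\varphi'),\bar\rho)$ whenever the right side is defined.
\end{enumerate}

Follow such moves through stages $0=n_0<n_1<\cdots$. In the $k$-th move, use the proper step in the factor $i\equiv k\pmod r$ and the boring step in all other factors. In each factor, start from the live state $(\emptyset,X(M_0))$. The steps produce live states $(a_k,R_k)$ such that the maps $a_k$ increase to an embedding of the whole factor and the sets $R_k$ decrease. Call the image of this embedding $M_i'$. A tuple of $M_i'$ lies in the image of $a_k$ for all large $k$, and therefore belongs to every $R_k$.

Let $x\in\prod_i\emb(\bA_i,M_i')$ and let $\varphi_k$ be its box of stage $n_k$. Then $\varphi_{k+1}$ is a box of the $k$-th move. Let $\rk(\varphi_0)=\rho_0>\rho_1>\cdots>\rho_m=0$ be the distinct ranks of these boxes. A box of rank zero is $\{x\}$, so (1) and (2) give
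\[\chi(x)=S(\varphi_0;\rho_1,\ldots,\rho_m).\]
By the choice of steps, consecutive ranks differ in only one coordinate.

Finally, shrink each $M_i'$ so that the cell of stage $0$ is a function of the class and, by \ref{E4}, all tuples are separated by $\{t_{n_k}:k\in\omega\}$. Now the classes $\tau_i$ of the coordinates of $x$ determine $\varphi_0$. Also $\rho_0=(h(\tau_1),\ldots,h(\tau_r))$, and each change of rank lowers one coordinate by exactly one. There are $\Delta$ choices of the classes and of such a sequence.
\end{proof}

\section{The lower bound}

\begin{proposition}\label{prop:lower}
$D(\bA_1,\bM_1;\ldots;\bA_r,\bM_r)\geq\Delta$.
\end{proposition}
\begin{proof}
In each factor we work inside $M_0$, and number the members of $T_0$ increasingly from $1$. The \emph{index} of an interesting level $e$ is $|T_0\cap[0,e]|$. Colour $(x_1,\ldots,x_r)$ by the classes of the $x_i$ and by the relative order of the indices of all their interesting levels.

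Let subcopies $M_i'$ be given. Consider a class $\tau$ of height $h$ in the $i$-th factor, and an infinite set $I$ of indices. Apply \ref{E4} twice, to two disjoint infinite sets of markers numbered by members of $I$. Since every class occurs in every copy, we find a tuple of class $\tau$ in $M_i'$ and members $s_1<s_1'<\cdots<s_h<s_h'$ of $I$ such that its $k$-th interesting level has index in $[s_k,s_k')$ for each $k$.

By Ramsey's theorem, there is therefore an infinite $I$ for which this is possible for every $i$, every $\tau$ and every choice of $s_1<\cdots<s_h'$ in $I$. Choosing disjoint intervals in any prescribed order, we obtain every choice of classes together with every interleaving of their interesting levels. So at least $\Delta$ colours occur.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dich} and~\ref{thm:main}]
The two alternatives exclude each other. If the first fails, then $\bM$ has bounded alternation by Lemma~\ref{lem:alt}. We show that bounded alternation implies the second. Take a system given by Proposition~\ref{prop:levels}, and let $a_h$ be the number of its classes of height $h$.

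As a second factor, take the set $\omega$ with no relations and its injective $j$-tuples. Let $\gamma_C(x)$ be the order type of $(C,x)$, and let $\delta_C(x,t)$ record in addition which entries of $x$ are below $t$. These colourings are canonical by Ramsey's theorem. Taking $e(x)$ to be the set of entries of $x$ gives a system of interesting levels with $j!$ classes, all of height $j$.

Treating the $j!$ orderings separately shows that the degree of this product is $j!\,d_j(\bA,\bM)$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, it also equals $j!\sum_ha_h\binom{h+j}h$. This proves the formula of Theorem~\ref{thm:dich}. The coefficients are unique because the polynomials $\binom{h+j}h$ have distinct degrees. Thus $a_h(\bA,\bM)$ is the number of classes of height $h$, and $\Delta$ is the sum in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sup}]
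Let $\bM$ and $\bN$ have disjoint languages. Their free superposition $\mathbf K$ is the Fra\"iss\'e limit of the finite structures whose two reducts embed into $\bM$ and $\bN$, respectively.

Strong amalgamation allows us to duplicate a vertex over all the others. By compactness, the set $M\times N$ therefore carries a structure embeddable in $\bM$ for which the first projection is an embedding on every set where it is injective. Do the same for $\bN$ and the second projection, and let $\pi$ embed the combined structure into $\mathbf K$.

Let $\bA\subseteq\mathbf K$ be finite with reducts $\bA_1$ and $\bA_2$. A colouring $\chi$ of $\emb(\bA,\mathbf K)$ induces the colouring $(x,y)\mapsto\chi(\pi\circ(x,y))$ of $\emb(\bA_1,\bM)\times\emb(\bA_2,\bN)$. Given copies $M'$ and $N'$, embed the two reducts of $\mathbf K$ into them by $f$ and $g$. Then $z\mapsto\pi(f(z),g(z))$ is a self-embedding of $\mathbf K$. Hence $D(\bA,\mathbf K)\leq D(\bA_1,\bM;\bA_2,\bN)<\infty$.

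The same argument, with the injective $j$-tuples of $\omega$ as a third factor, bounds $d_j(\bA,\mathbf K)$ by a polynomial in $j$. Theorem~\ref{thm:dich} completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{Structures represented by parameter words}\label{sec:words}
Fix a finite alphabet $\Sigma$ and a letter $c\in\Sigma$. Here a \emph{parameter word} is a word in $c,\lambda_0,\lambda_1,\ldots$ in which the parameters first occur in order. The word $W(w)$ is obtained by cutting $W$ before the first occurrence of $\lambda_{|w|}$, if there is one, and substituting $w_i$ for $\lambda_i$. We use the following consequence of the Carlson--Simpson theorem~\cite{CS}, as stated in~\cite{Hub}. For every colouring of the finite $n$-parameter words $V$, there is an infinite-parameter word $W$ such that all the words $W(V)$ have the same colour.

\begin{proposition}
Let $\bM$ be $\omega$-categorical and homogeneous, with finite big Ramsey degrees. Suppose that $\bM$ is bi-embeddable with a structure on $\Sigma^*$ for which $w\mapsto W(w)$ is an embedding for every infinite-parameter word $W$. Then $\bM$ is polynomial.
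\end{proposition}
\begin{proof}
By the proof of Theorem~\ref{thm:dich}, it suffices to check bounded alternation. We may regard a given $\psi$ as a colouring of pairs $(x,t)$, where $x$ is a $k$-tuple of words. The $i$-th \emph{column} of $x$ lists the $i$-th letters of its words, with a blank for each word which has ended. Let $L(x)$ be the set of positions at which a column appears for the first time. It has at most $(|\Sigma|+1)^k$ members and includes the lengths of the words.

Put $L=L(x)\cup\{t\}$, and let $x|L$ be obtained by deleting all letters at positions outside $L$. Then $x=V(x|L)$ for a parameter word $V$ of length $\max L$ whose parameters first occur at the other members of $L$. Write $\widetilde W(t)$ for the position of the first $\lambda_t$ in $W$. Finitely many applications of the Carlson--Simpson theorem give $W$ such that $\psi(W(x),\widetilde W(t))$ depends only on $x|L$ and on the place of $t$ in $L$.

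Now restrict $x$ to a copy of $\bM$ in the image of $\lambda_0c\lambda_1c\cdots$, and restrict $t$ to odd numbers. For fixed $x$, the value $\psi(W(x),\widetilde W(t))$ then depends only on the position of $t$ relative to $L(x)$. So it changes at most $2|L(x)|$ times.
\end{proof}

The representations in~\cite{Hub} show that this applies to the generic partial order and, with $c=0$, to the generic triangle-free graph. The lexicographic order and the passing number representation give the rational order and the Rado graph.

\subsection{Failure for general structures}\label{sec:counter}

\begin{proposition}
There is a countable structure $\mathbf F$ with all big Ramsey degrees equal to one such that $D(\bA,\mathbf F;\bA,\mathbf F)=\infty$ for a one-vertex $\bA$.
\end{proposition}
\begin{proof}
The vertices of $\mathbf F$ are the finite non-empty subsets of $\omega$. To obtain the \emph{shape} of a tuple $(s_1,\ldots,s_k)$, list the sets $\{m:i\in s_m\}$ for $i\in\bigcup_ms_m$ in increasing order of $i$, and delete consecutive repetitions. Give $\mathbf F$ one relation for each shape.

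The self-embeddings of $\mathbf F$ are exactly the maps $s\mapsto\bigcup_{i\in s}b_i$, where $(b_i)$ is a \emph{block sequence}, that is, $\max b_i<\min b_{i+1}$. Indeed, these maps preserve shapes. Conversely, the shapes of pairs of singletons force their images to form a block sequence, and the shape of a set together with its singletons determines the remaining values.

Tuples with a given shape of length $h$ correspond to block sequences of length $h$. The Milliken--Taylor theorem (see~\cite{Tod}) says that every colouring of these is constant on those made of finite unions from some infinite block sequence. So all big Ramsey degrees of $\mathbf F$ equal one.

On the other hand, colour $(s,s')$ by the length of its shape modulo $m$. Given two copies of $\mathbf F$, we can pick blocks from them alternately to obtain any length at least two. Thus all $m$ colours occur.
\end{proof}

\subsection{The exponential case}
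A negative answer to the following question would extend Theorem~\ref{thm:main} and Corollary~\ref{cor:sup} to all $\omega$-categorical homogeneous structures with finite big Ramsey degrees.

\begin{question}
Does the first alternative of Theorem~\ref{thm:dich} ever occur?
\end{question}

\end{document}
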